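\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\osc}{\mathop{\mathrm{osc}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\F}{\mathcal{F}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Synchronization in Moving Neighborhood Networks at a Speed Independent of Network Size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider chaotic oscillators that are carried by $n$ moving agents and coupled whenever two agents are close. Fast switching theorems show that such a network synchronizes at a sufficient speed, but they choose the speed after fixing $n$. We prove that one finite speed serves for every $n$, even when a positive fraction of the agents is isolated at each instant. The result allows partial-state coupling, as in the R\"ossler system. The agents may jump randomly or follow a deterministic expanding map, including the map in the original model of Skufca and Bollt. For full-state coupling we bound the transverse Lyapunov exponent on both sides, at every speed and uniformly in $n$. We also show that the moving average Laplacian test conjectured by Skufca and Bollt rejects large sparse networks that do synchronize.
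\end{abstract}

\maketitle

In swarms, ad hoc communication systems and social groups, links exist only while their endpoints are near one another. Skufca and Bollt \cite{SB} modeled this by the {\it moving neighborhood network} (MN). Their simulations showed that chaotic oscillators on an MN can synchronize although the network is broken into many pieces, and they conjectured that the spectrum of a {\it moving average Laplacian} predicts when this happens. Later work explained the observation by fast switching: a given network that changes quickly enough behaves like its average \cite{SBR,PSBS,BBH,HBB,Review}.

That explanation leaves open the case of a large population in which each agent has few neighbors. Over any fixed number of moves, some agents in such a population meet nobody. The time average of the Laplacian over a fixed window is therefore far from its mean, however fast the agents move, once $n$ is large. It is then unclear whether the speed needed for synchronization grows with $n$.

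In this paper we prove that it does not. The condition on the motion is a mixing property of a single agent, which we verify for expanding maps and for random walks with jumps. The proof never averages the Laplacian as a matrix. It follows a perturbation backward in time, a direction in which even deterministic agents move randomly, and shows that the perturbation cannot accumulate on agents with unusual neighborhoods.

\medskip
{\bf The Moving Neighborhood Model:} Let $\mu$ be a probability measure on the torus $\mathbb{T}^d$ whose density $\rho$ is bounded above and away from zero. The positions $\xi_1(m),\ldots,\xi_n(m)$, $m\in\mathbb{Z}$, are independent copies of a stationary Markov chain with invariant law $\mu$. Deterministic motion $\xi(m+1)=\gamma(\xi(m))$ is allowed, and then the only randomness in forward time is the initial position. For $mT\le t<(m+1)T$, agents $i\ne j$ are linked if $|\xi_i(m)-\xi_j(m)|<r$, where $r\le1/8$. Thus $1/T$ is the speed. Let $L(t)$ be the graph Laplacian, and put
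\be
p=\Pr(|\xi_1-\xi_2|<r)\asymp r^d,\qquad \kappa=np,\qquad\text{so that}\quad \E L=\kappa\,(\Id-{\bf 1}{\bf 1}^\top/n).
\ee
The mean degree is $(n-1)p$. We assume only that $\kappa\ge\kappa_0$ for a fixed $\kappa_0>0$, which may lie far below the percolation threshold.

Let $Pg(x)=\E[g(\xi(m-1))\,|\,\xi(m)=x]$ be the kernel of the reversed chain. For a map, $Pg=\mathcal{L}(\rho g)/\rho$, with $\mathcal{L}$ the Frobenius--Perron operator. Tile the torus by cubes of side $1/\lceil2\sqrt d/r\rceil$, called {\it cells}. Agents in the same cell are always linked. Write $I^*$ for the $r$-neighborhood of a cell $I$, and $\osc=\sup-\inf$. Suprema and infima over positions are essential ones; the positions at any one time have a joint density, so null sets are almost surely avoided.

We call the motion {\it mixing at all scales} if there are $C_0\ge1$ and $\theta\in[1/16,1)$ such that, for all $r\le1/8$ and all integers $s\ge0$,
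\begin{itemize}
\item[(M1)] $\sum_I\osc_{I^*}P^s1_B\le C_0\theta^s$ for every ball $B$ of radius at most $2r$;
\item[(M2)] $\osc P^s\varphi\le C_0\theta^s$, where $\varphi(x)=\mu(B(x,r))/p$;
\item[(M3)] $\sum_I\bar P(J,I)\le C_0$ for every cell $J$, where $\bar P(J,I)=\sup_{x\in J}P(x,I)$.
\end{itemize}
The sets $I^*$ form a connected overlapping cover, so (M1) gives
\be\label{eosc}
\osc P^s1_B\le C_0\theta^s,\qquad |P^s1_B-\mu(B)|\le C_0\theta^s .
\ee
The probability that agents at $x$ and $\tilde x$ are linked after $s$ reversed steps is
\be\label{eps}
p_s(x,\tilde x)=\int P^s(x,dx')\,P^s1_{B(x',r)}(\tilde x),\qquad |p_s-p|\le2C_0\theta^s,
\ee
where the bound follows from (\ref{eosc}), (M2) and $\mu(\varphi)=1$. Ergodicity alone would not suffice for what follows, since under an irrational rotation the network never changes.

\medskip
{\bf Examples: three kinds of motion.} Each of the following is mixing at all scales.

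{\it (a) Piecewise expanding circle maps.} Let $\gamma$ be piecewise $C^2$ with finitely many pieces and $\inf|\gamma'|>1$. Suppose it has a mixing invariant density $\rho$ that is bounded away from zero. Then $\rho$ has bounded variation, and $\|\mathcal{L}^sg-\rho\int g\|_{BV}\le C\theta^s\|g\|_{BV}$ \cite{HK,Baladi}. Hence $\mathrm{var}\,P^sg\le C\theta^s\|g\|_{BV}$. The intervals $I^*$ have bounded overlap, which gives (M1). Since $\mathrm{var}\,\varphi\le(2r/p)\,\mathrm{var}\,\rho\le C$, we get (M2). The preimage of a cell consists of boundedly many shorter intervals, which gives (M3).

The hypothesis on $\rho$ holds if every arc has an iterate that covers the circle \cite{Liverani}. This is the case for the map of \cite{SB},
\be\label{egamma}
\gamma(x)=1.43x-0.43\lfloor4x\rfloor/4 \bmod 1 .
\ee
Indeed, $\gamma$ stretches each quarter of the circle away from its left endpoint, which is fixed. An open arc therefore grows until it contains one of these endpoints. The part to the right of that endpoint then grows until it fills the quarter, spills into the next, and so on around the circle.

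{\it (b) Smooth expanding maps in any dimension.} Let $\gamma$ be a $C^2$ map of $\mathbb{T}^d$ that stretches all tangent vectors by at least $\lambda>1$. We use three standard facts \cite{Baladi}. The density $\rho$ is positive and Lipschitz. We have $|P^sg-\mu(g)|\le C\theta_0^s\,\mathrm{Lip}(g)$ for some $\theta_0<1$. Finally, $P^sg=\sum_hw_h\,g\circ h$, summed over the inverse branches $h$ of $\gamma^s$, with $\log w_h$ uniformly Lipschitz. Condition (M2) follows because $\varphi$ is uniformly Lipschitz, and (M3) follows as in (a).

For (M1), note that $w_h\le Cr^{-d}\mu(h(I^*))$ on $I^*$. The oscillation of $w_h\,1_B\circ h$ on $I^*$ is at most $\sup w_h$ if $h(I^*)$ meets $\partial B$, at most $Cr\sup w_h$ if $h(I^*)\subset B$, and zero otherwise. The sets $h(I^*)$ have bounded overlap and diameter at most $C\lambda^{-s}r$. So the sum in (M1) is at most $C(\lambda^{-s}+r)$, which suffices when $r^{d+1}\le\theta_0^{s/3}$. Otherwise, place $1_B$ between two functions with Lipschitz constant $C/(\delta r)$ whose integrals differ by at most $C\delta r^d$. This bounds the sum by $C(\delta+\theta_0^s\delta^{-1}r^{-d-1})$, and we take $\delta=\theta_0^{s/3}$.

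{\it (c) Random walks with jumps.} At each step an agent moves to a uniformly random point with probability $p_{\rm jump}>0$, and otherwise makes an independent displacement with any fixed law. This is the motion of Frasca {\it et al.} \cite{Frasca}. Here $\mu$ is uniform and $\varphi=1$. The function $P^s1_B$ is a constant plus $(1-p_{\rm jump})^s$ times an average of translates of $1_B$. A translate of $B$, or of a cell, meets boundedly many of the $I^*$, which gives (M1) and (M3).

\medskip
{\bf Synchronization of the Oscillators:} Each agent carries a state ${\bf x}_i\in\mathbb{R}^\nu$ that obeys
\be
\dot{\bf x}_i=f({\bf x}_i)-\sigma\sum_jL_{ij}(t)K{\bf x}_j ,
\ee
where $f$ is $C^1$ and $K$ is symmetric with $0\le K\le\Id$. The R\"ossler network of \cite{SB} has $K=\mathrm{diag}(1,0,0)$. Let $\pi$ be an ergodic invariant measure of $\dot{\bf x}=f({\bf x})$ with compact support, on which $\|Df\|\le b$. Fix a $\pi$-typical trajectory, and let $F(t)$ be the Jacobian along it. Transverse perturbations satisfy
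\be\label{evar}
\dot z=(\Id\otimes F(t)-\sigma L(t)\otimes K)z,\qquad \sum_iz_i=0 .
\ee
Let $\Phi(t)$ be the propagator of (\ref{evar}) on the transverse space, and let $\lambda_\perp=\limsup_{t\to\infty}t^{-1}\log\|\Phi(t)\|$. As usual in this subject, we say that the network synchronizes if $\lambda_\perp<0$. Expectations are over the motion of the agents.

\medskip
{\bf Known results for static and switching networks.} Let $\Xi_\alpha(t,v)$ be the propagator of $F(t)-\alpha K$. Its top Lyapunov exponent is the master stability function \cite{PC},
\be\label{emsf}
\Lambda(\alpha)=\inf_{\ell>0}\frac1\ell\int\log\|\Xi_\alpha(\ell,0)\|\,d\pi .
\ee
A static network synchronizes when $\sigma\lambda\in(\alpha_1,\alpha_2)$ for all transverse eigenvalues $\lambda$ of its Laplacian, where $(\alpha_1,\alpha_2)$ is an interval on which $\Lambda<0$. The mean Laplacian $\E L$ has the single transverse eigenvalue $\kappa$, so the natural coupling parameter is $\alpha=\sigma\kappa$.

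Stilwell, Bollt and Roberson \cite{SBR} proved that a switching network inherits stability from its average below some switching period, provided that $L(t)$ attains that average on every window of a fixed length. Porfiri {\it et al.} \cite{PSBS} obtained a fast switching theorem for MN networks of random walkers. These are the closest results to ours, and in both the period is chosen for the given network. Explicit fast switching bounds are known for blinking networks \cite{BBH,HBB}. Frasca {\it et al.} \cite{Frasca} derived a condition on the density of agents within the fast switching approximation, and Fujiwara {\it et al.} \cite{Fujiwara} studied how that approximation fails. Results beyond fast switching include mean square criteria for randomly coupled maps \cite{Porfiri} and a Floquet analysis of periodic switching \cite{Jeter}. The benefit of mobility for linear gossip averaging was quantified in \cite{SD}. We know of no earlier proof that a single speed synchronizes sparse MN networks of all sizes.

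\medskip
{\bf Refinement to networks of any size.} Fix $\kappa_0>0$ and a motion that is mixing at all scales. The following statements hold for $\pi$-almost every trajectory, all $n\ge2$ and all $r\le1/8$ with $\kappa\ge\kappa_0$. We write $\sigma=\alpha/\kappa$.

\smallskip
{\bf Theorem 1.} {\it For every $\alpha>0$ and $\epsilon>0$ there is $T_0>0$, independent of $n$, $r$ and the trajectory, such that for all $T\le T_0$,
\be
\lambda_\perp\le\Lambda(\alpha)+\epsilon\quad\text{almost surely.}
\ee
Moreover, $\E|z(t)|^2\le C_*e^{2(\Lambda(\alpha)+\epsilon)t}|z(0)|^2$ for every deterministic transverse $z(0)$, with $C_*$ independent of $n$, $r$ and $T$.}

\smallskip
In particular, if $\Lambda(\alpha)<0$, one speed synchronizes all of these networks, at a common exponential rate. For full-state coupling we need no restriction on the speed.

\smallskip
{\bf Theorem 2.} {\it Let $K=\Id$. There are a constant $C_1$ and a strictly positive function $c(\cdot)$, depending only on the motion and on $\kappa_0$, such that for all $\alpha,T>0$, almost surely,}
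\be
\Lambda(0)-\alpha\ \le\ \lambda_\perp\ \le\ \Lambda(0)-\max\left\{\alpha(1-C_1\alpha T),\ \frac{c(\alpha T)}{T}\right\}.
\ee

Thus, at any speed and coupling, the network overcomes a positive amount of chaos that does not shrink as $n$ grows. If $0<C_1\Lambda(0)T\le1/5$, the network is unstable for $\alpha<\Lambda(0)$ and stable at $\alpha=\Lambda(0)(1+2C_1\Lambda(0)T)$. This locates the onset of synchronization to relative accuracy $O(T)$ for all $n$ at once.

The moving average Laplacian is the solution of $\dot{\mathcal{C}}=\omega(L-\mathcal{C})$ with $\mathcal{C}(0)=L(0)$. Skufca and Bollt took $\omega=1$. They proposed to insert the expected values of its smallest and largest transverse eigenvalues, $\lambda_1$ and $\lambda_{\max}$, into the static criterion.

\smallskip
{\bf Theorem 3.} {\it Fix $T,\omega>0$, and let $n\to\infty$ with $\kappa$ bounded. Then $\sup_t\E\lambda_1(\mathcal{C}(t))\to0$, while $\E\lambda_{\max}(\mathcal{C}(t))\ge\kappa$.}

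\smallskip
For chaotic oscillators $\alpha_1>0$. Take $\alpha\in(\alpha_1,\alpha_2)$ and $T$ small enough for Theorem 1 to give $\lambda_\perp<0$. The network then synchronizes for every $n$, yet it fails the proposed test for all large $n$. If $\alpha_2<\infty$, the test even predicts that no value of $\sigma$ works.

\medskip
{\bf Analysis in reversed time:} Fix a horizon $\tau$ that is a multiple of $T$, and measure time in units of $T$. Put $a=\alpha T$, $\beta=bT$ and $\hat L=L/\kappa$. For a deterministic transverse vector $y(0)$, the vector $\Phi(\tau)^\top y(0)$ is the final value of the solution of
\be\label{eadj}
\dot y=(\Id\otimes\tilde F(t)-a\hat L(t)\otimes K)y,\qquad \sum_iy_i=0 .
\ee
Here $\tilde F$ is the transposed Jacobian read backward, so it is deterministic and $\|\tilde F\|\le\beta$. The Laplacian is now built from positions $X_i(\lfloor t\rfloor)$, where the $X_i$ are independent stationary chains with kernel $P$. Let $\F_m$ be generated by the positions at times up to $m$. For $t<0$ set $y(t)=y(0)$. Then $y(m)$ is $\F_{m-1}$-measurable for every integer $m$.

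Define $\zeta\in(0,1)$ by $\theta^{1/4}=e^{-4\zeta}$, and assume $\beta\le\zeta$. Unless we indicate otherwise, constants $C$ and $c$ depend only on the motion, $\kappa_0$, $\nu$ and an upper bound for $a$. Let $W_i=\deg_i/\kappa$, and define
\begin{align}
u(t)&=\E|y(t)|^2, & U(t)&=\sup_{v\le t}e^{-\zeta(t-v)}u(v),\\
u_1(t)&=\E\sum_iW_i|y_i(t)|^2, & U_1(t)&=\sup_{v\le t}e^{-\zeta(t-v)}u_1(v),
\end{align}
with $u_1=0$ for $t<0$. Both suprema are finite.

We need three lemmas. The first shows that the perturbation puts little weight near rare events. The second deduces that the degrees seen by the perturbation are typical. The third shows that $\hat L$ acts on the perturbation almost as its mean does. They draw on three classical devices: Lipschitz weights in energy estimates \cite{Davies}, martingales built from the transfer operator \cite{Gordin}, and the perturbed test function of stochastic averaging \cite{BP}. We identify functions of cells with step functions on the torus. For $H\ge1$ let $\Gamma_H(J,I)=1$ if $\dist(J,I)\le Hr$, and $\Gamma_H(J,I)=0$ otherwise. Its row sums are at most $CH^d$.

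\smallskip
{\bf Lemma 1.} {\it Let $t\ge0$, $m=\lfloor t\rfloor$ and $j\ge0$. Let $g_I\in\{0,1\}$ be $\F_{m-j}$-measurable, with $\E[g_I\,|\,\F_{m-j-1},X_i(m-j)]\le\eta$ for all $i$ and $I$. Let $R$ be a deterministic nonnegative matrix indexed by cells, with row sums at most $\bar R$, and put $\chi=\min(1,Rg)$. Then for every $H\ge1$,}
\be
\E\sum_i\chi(X_i(m))|y_i(t)|^2\le e^{3(j+1)}\Big[\bar R\,(CH^d)^{j+1}\eta\,U(t)+\frac{(j+1)a}{H}\,U_1(t)\Big].
\ee

{\it Proof.} Let $\psi\ge0$ have Lipschitz constant $1/(Hr)$. Since $K\ge0$, we have $2y_i\cdot K(y_h-y_i)\le y_h\cdot Ky_h-y_i\cdot Ky_i$. Multiply by $\psi(X_i)$ and sum over linked pairs. The values of $\psi$ at linked agents differ by at most $1/H$, so within a step
\be\label{ecut}
\frac{d}{dt}\sum_i\psi(X_i)|y_i|^2\le2\beta\sum_i\psi(X_i)|y_i|^2+\frac aH\sum_iW_i|y_i|^2 .
\ee
At negative times the left side vanishes. Define $\chi_0=\chi$ and
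\[
\psi_l(x)=\max_J\Big(\chi_l(J)-\frac{\dist(x,J)}{Hr}\Big)_+,\qquad \chi_{l+1}=\min(1,\bar P\,\Gamma_H\chi_l).
\]
These functions are $\F_{m-j}$-measurable. Each $\psi_l$ has the required Lipschitz constant, $\chi_l\le\psi_l\le\min(1,\Gamma_H\chi_l)$, and $P\psi_l\le\chi_{l+1}$.

Put $t_0=t$ and $t_l=m-l+1$ for $l\ge1$, and let $E_l=\E\sum_i\chi_l(X_i(m-l))|y_i(t_l)|^2$. Integrating (\ref{ecut}) with $\psi=\psi_l$ gives
\[
E_l\le e^{2\beta}\Big[\E\sum_i\psi_l(X_i(m-l))|y_i(m-l)|^2+\frac aH\int_{m-l}^{t_l}u_1\,dv\Big].
\]
For $l<j$, both $\psi_l$ and $y(m-l)$ are $\F_{m-l-1}$-measurable. By the Markov property, the first term in the bracket is then at most $E_{l+1}$. For $l=j$ we use $\psi_j\le\Gamma_H(\bar P\Gamma_H)^jRg$ and condition on $\F_{m-j-1}$ and $X_i(m-j)$. By (M3), the first term is at most $\bar R(CH^d)^{j+1}\eta\,u(m-j)$. Iterating, and using $t-(m-j)\le j+1$ and $\beta\le\zeta\le1$, proves the lemma. \done

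\smallskip
With the positions taken at time $\lfloor t\rfloor$, define
\be
w_i^s=\frac1\kappa\sum_{h\ne i}\big(p_s(X_i,X_h)-p\big).
\ee
This is the expected excess of $W_i$ over its mean, $s$ steps later. Let $\bar w_i^s$ be the largest value of $|w_j^s|$ over $j=i$ and the neighbors $j$ of $i$. Note that $W_i\le1+|w_i^0|$.

\smallskip
{\bf Lemma 2.} {\it For every $q\ge1$ there is $C_q$ such that, for all $s\ge0$ and $t\ge0$,}
\be
\E\sum_i(\bar w_i^s)^q|y_i(t)|^2\le C_q\theta^{qs/4}U(t).
\ee

{\it Proof.} Let $m=\lfloor t\rfloor$ and $M=m+s$. For a ball $B$ of radius at most $2r$ and $l\ge0$, put
\[
Y_l(B)=\frac1\kappa\sum_hP^l1_B(X_h(M-l)),\qquad Z_l(B)=\sqrt{1+Y_l(B)} .
\]
By (\ref{eosc}), $Y_l\to Y_\infty=\mu(B)/p\le C$ as $l\to\infty$. Given $\F_{M-l-1}$, the difference $Y_l-Y_{l+1}$ is a sum of $n$ independent centered terms, each bounded by $\delta_l=C_0\theta^l/\kappa_0$. Its variance is at most $\delta_lY_{l+1}$, because a nonnegative variable has variance at most its oscillation times its mean. We claim that for integers $k\ge0$ and every $i$,
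\be\label{ebern}
\Pr\big(|Z_l-Z_{l+1}|>2^k\theta^{l/4}\ \big|\ \F_{M-l-1},X_i(M-l)\big)\le C\exp(-c\,2^k\theta^{-l/2}).
\ee
Write $x=2^k\theta^{l/4}$. The event implies $|Y_l-Y_{l+1}|>xZ_{l+1}$. If $x\ge2\delta_l$, the terms other than the $i$th must sum to more than $xZ_{l+1}/2$ in absolute value. By Bernstein's inequality \cite{BLM}, this has probability at most $2\exp[-cx^2/(\delta_l(1+x))]$, which gives (\ref{ebern}). If $x<2\delta_l$, then $2^k\theta^{-l/2}$ is bounded, and (\ref{ebern}) holds by enlarging $C$.

For each cell $I$ and each $l'\ge0$, choose a $2^{-l'-1}r$-net of $I$ with at most $C2^{dl'}$ points. Center two balls, of radii $r\pm2^{-l'-1}r$, at each point. Let $\mathcal{B}_l(I)$ consist of all these balls with $l'\le l$. Let $g_I^{k,l}$ indicate that the event in (\ref{ebern}) occurs for some $B\in\mathcal{B}_l(I)$. By a union bound, its conditional probability is at most $\eta_{k,l}=C\exp(-c\,2^k\theta^{-l/2})$, with new constants. Put
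\[
\Delta_I=\sup_{l\ge s}\ \max_{B\in\mathcal{B}_l(I)}\theta^{-l/4}|Z_l(B)-Z_{l+1}(B)| .
\]
Summing over $l\ge s$ gives $|Z_s-Z_\infty|\le C\theta^{s/4}\Delta_I$. Hence $|Y_s-Y_\infty|\le C\theta^{s/4}(1+\Delta_I^2)$ for every ball in $\mathcal{B}_s(I)$.

By (\ref{eps}),
\[
w_j^s=\int P^s(X_j,dx')\,\frac1\kappa\sum_{h\ne j}\Big[P^s1_{B(x',r)}(X_h)-\mu(B(x',r))\Big]+\frac{n-1}{n}\big(P^s\varphi(X_j)-1\big).
\]
For $x'\in I$, the ball $B(x',r)$ lies between two balls of $\mathcal{B}_s(I)$ whose measures differ by at most $C2^{-s}p$, and $2^{-s}\le\theta^{s/4}$. The omitted term $h=j$ is bounded by (\ref{eosc}), and the last term by (M2). Therefore
\[
|w_j^s|\le C\theta^{s/4}\Big(1+\sum_IP^s(X_j,I)\Delta_I^2\Big).
\]
Now apply Jensen's inequality and the bound $\Delta_I^{2q}\le1+\sum_{k\ge0}\sum_{l\ge s}4^{q(k+1)}g_I^{k,l}$. Let $R=\Gamma_1\bar P^s$, whose row sums are at most $CC_0^s$, and let $\chi^{k,l}=\min(1,Rg^{k,l})$. If $j$ is $i$ or a neighbor of $i$, then $\sum_IP^s(X_j,I)g_I^{k,l}\le\chi^{k,l}(X_i)$. So
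\[
(\bar w_i^s)^q\le C_q\theta^{qs/4}\Big(1+\sum_{k\ge0}\sum_{l\ge s}4^{qk}\chi^{k,l}(X_i)\Big).
\]

Apply Lemma 1 to each $\chi^{k,l}$, with $j=l-s$ and $H=H_04^{(q+1)k}e^{5l}$, where $H_0\ge1$. The factors that multiply $\eta_{k,l}$ are at most $\exp[C'(l+1)(l+k+1)]$, with $C'$ depending on $q$ and $H_0$. They are therefore summable against $\eta_{k,l}$. The coefficients of $U_1$ sum to at most $C/H_0$. Thus
\be\label{eboot}
\E\sum_i(\bar w_i^s)^q|y_i(t)|^2\le\theta^{qs/4}\Big[C(q,H_0)\,U(t)+\frac{C_q}{H_0}U_1(t)\Big],
\ee
where $C_q$ does not depend on $H_0$. The case $s=0$, $q=1$ bounds $u_1(t)$, since $W_i\le1+\bar w_i^0$. Taking the weighted supremum over times gives $U_1\le C(H_0)U+(C/H_0)U_1$. For large $H_0$ this yields $U_1\le CU$, and (\ref{eboot}) becomes the claim. \done

\smallskip
Define the $\nu\times\nu$ matrices $S=\E\sum_iy_iy_i^\top$ and $Q=\E\sum_{i,j}\hat L_{ij}y_iy_j^\top$, and let $D=\tr Q\ge0$. Then $\tr S=u$, $D\le2u_1\le CU$, and
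\be\label{eS}
\dot S=\tilde FS+S\tilde F^\top-a(KQ+QK).
\ee
If $\hat L$ were independent of $y$, we would have $Q=S$.

\smallskip
{\bf Lemma 3.} {\it For all $t\ge0$,}
\be\label{eQS}
\|Q(t)-S(t)\|\le Ca\int_0^te^{-2\zeta(t-v)}D(v)^{1/4}U(v)^{3/4}\,dv .
\ee

{\it Proof.} Fix $t$. For $0\le v\le t$ put $s=\lfloor t\rfloor-\lfloor v\rfloor$ and $G(v)=\E[\hat L(t)-\E\hat L\,|\,\F_{\lfloor v\rfloor}]$. Write $p_{ij}=p_s(X_i,X_j)$, with the positions at time $\lfloor v\rfloor$, so that $(Gy)_i=\kappa^{-1}\sum_{j\ne i}(p_{ij}-p)(y_i-y_j)$. Let $\Psi$ be the propagator of $\tilde F$ from $v$ to $t$, and set
\[
V(v)=\Psi\;\E\Big[\sum_{i,j}G_{ij}(v)\,y_i(v)y_j(v)^\top\Big]\Psi^\top .
\]
Then $V(t)=Q(t)-S(t)$ because $\sum_iy_i=0$, and $V(0)=0$ because $y(0)$ is deterministic. At an integer $m$, $V$ is continuous because $y(m)$ is $\F_{m-1}$-measurable. Between integers,
\[
\dot V=-a\Psi(K\mathcal{E}+\mathcal{E}^\top K)\Psi^\top,\qquad \mathcal{E}=\E\sum_i(\hat Ly)_i(Gy)_i^\top .
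\]
Since $\|\Psi\|\le e^{\zeta(t-v)}$ and $\theta^{s/4}\le Ce^{-4\zeta(t-v)}$, it suffices to prove
\be\label{eE}
\|\mathcal{E}\|\le C\theta^{s/4}D^{1/4}U^{3/4}.
\ee

Let $\sum'$ denote $\kappa^{-1}$ times the sum over ordered linked pairs $(i,j)$. Put $\mathcal{D}=\sum'|y_i-y_j|^2$, so that $\E\mathcal{D}=2D$. Summation by parts gives $\|\mathcal{E}\|\le\E\sum'|y_i-y_j|\,|(Gy)_i-(Gy)_j|$, and
\be\label{egrad}
(Gy)_i-(Gy)_j=w_i^sy_i-w_j^sy_j+\frac{p_{ij}-p}{\kappa}(y_i-y_j)-\frac1\kappa\sum_{h\ne i,j}(p_{ih}-p_{jh})y_h .
\ee
By (\ref{eps}), the Cauchy--Schwarz inequality and Lemma 2, the first three terms contribute at most
\[
CD^{1/2}\Big(\E\sum_iW_i\big((w_i^s)^2+\theta^{2s}\big)|y_i|^2\Big)^{1/2}\le C\theta^{s/4}D^{1/2}U^{1/2}.
\]
This is within (\ref{eE}), because $D\le CU$.

For the last term of (\ref{egrad}), put $o_{ijh}=|p_{ih}-p_{jh}|$ for $h\ne i,j$, and $o_{ijh}=0$ otherwise. Let $\Omega_i=(\deg_i+1)^2/\kappa^2$. The contribution $\mathcal{N}=\kappa^{-1}\sum'|y_i-y_j|\sum_ho_{ijh}|y_h|$ satisfies
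\be\label{eschur}
\mathcal{N}^2\le\Big({\sum}'\,|y_i-y_j|^2\,\frac{\Omega_i}{\kappa}\sum_ho_{ijh}\Big)\Big(\sum_h|y_h|^2\,{\sum}'\,\frac{o_{ijh}}{\kappa\Omega_i}\Big).
\ee
If $X_i\in I$ and $j$ is linked to $i$, then both agents lie in $I^*$. So (\ref{eps}) gives
\[
o_{ijh}\le O_I(X_h):=\int P^s(X_h,dx')\,\osc_{I^*}P^s1_{B(x',r)} .
\]
The number of agents in $I$ is at most $\deg_i+1$. Hence, by (M1),
\[
{\sum}'\,\frac{o_{ijh}}{\kappa\Omega_i}\le\sum_IO_I(X_h)\sum_{i:X_i\in I}\frac{\deg_i}{(\deg_i+1)^2}\le\sum_IO_I(X_h)\le C_0\theta^s .
\]
The second factor in (\ref{eschur}) is thus at most $C_0\theta^s|y|^2$.

For the first factor, let $A_i=1+\bar w_i^0+\bar w_i^s$. Since $\kappa^{-1}\sum_ho_{ijh}\le2+|w_i^s|+|w_j^s|$, the weight of the pair $(i,j)$ is at most $C\min(A_i,A_j)^3$. By Cauchy--Schwarz and $W_i\le A_i$, the first factor is at most $C\mathcal{D}^{1/2}(\sum_iA_i^7|y_i|^2)^{1/2}$. H\"older's inequality and Lemma 2 now give $\E\mathcal{N}\le C\theta^{s/2}D^{1/4}U^{1/4}u^{1/2}$. This proves (\ref{eE}). \done

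\medskip
{\bf From the estimates to stability.} We first record how bounds on $u$ transfer to (\ref{evar}). Suppose that $u$ at the horizon is at most $\Theta\,u(0)$ for every transverse $y(0)$. Summing over an orthonormal basis bounds the Frobenius norm: $\E\|\Phi(\tau)\|_{\rm F}^2\le\nu(n-1)\Theta$. The agents are exchangeable, so $\E\,\Phi^\top\Phi=(\Id-{\bf 1}{\bf 1}^\top/n)\otimes\Sigma$ for a matrix $\Sigma\ge0$, and $\tr\Sigma\le\nu\Theta$. Hence $\E|z(\tau)|^2\le\nu\Theta|z(0)|^2$. If $\Theta\le Ce^{2\lambda\tau}$ for all multiples $\tau$ of $T$, then Markov's inequality and the Borel--Cantelli lemma give $\lambda_\perp\le\lambda$ almost surely. Intermediate times cause no difficulty, since $|z|$ grows at rate at most $b$.

\smallskip
{\it Proof of Theorem 1.} Assume $a\le1$. We have $|\dot u|\le2\beta u+2aD\le C(a+\beta)U$, and $U(v)\le e^{\zeta(t-v)}U(t)$ for $v\le t$. So
\[
u(v)\le u(t)+C(a+\beta)\zeta^{-1}e^{\zeta(t-v)}U(t).
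\]
It follows that $U\le2u$ whenever $a+\beta\le a_0$, for a small constant $a_0\le\zeta$. Lemma 3 and $D\le CU$ then give
\be\label{eclose}
\|Q-S\|\le Ca\,u .
\ee
Return to the original unit of time. By (\ref{eS}) and (\ref{eclose}), for $T\le a_0/(\alpha+b)$,
\[
\dot S=(\tilde F-\alpha K)S+S(\tilde F-\alpha K)^\top+\mathcal{R},\qquad \|\mathcal{R}\|\le C\alpha^2T\,u .
\]
Use (\ref{emsf}) to choose $\ell$ with $\ell^{-1}\int\log\|\Xi_\alpha(\ell,0)\|\,d\pi\le\Lambda(\alpha)+\epsilon/3$. Consider the block of reversed time that corresponds to a forward interval $[v,v+\ell]$. On it, the propagator of $\tilde F-\alpha K$ is $\Xi_\alpha(v+\ell,v)^\top$, whose norm is at least $e^{-(b+\alpha)\ell}$. Within the block, all propagators have norm at most $e^{b\ell}$, and $u$ grows by at most $e^{2b\ell}$. By variation of constants, $u$ is multiplied across the block by at most
\[
\|\Xi_\alpha(v+\ell,v)\|^2\,e^{C_\ell T},
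\]
where $C_\ell$ does not depend on $n$, $r$, $T$ or the trajectory.

Cut $[0,\tau]$ into consecutive blocks and two end pieces of length at most $\ell$. Take logarithms, and average over the offset of the blocks. For $\tau\ge\ell$ this gives
\[
\log\frac{u(\tau)}{u(0)}\le4b\ell+\frac{C_\ell T\tau}{\ell}+\frac2\ell\int_0^{\tau-\ell}\log\|\Xi_\alpha(v+\ell,v)\|\,dv .
\]
Choose $T_0\le a_0/(\alpha+b)$ with $C_\ell T_0/(2\ell)\le\epsilon/3$. By Birkhoff's theorem, the right side is at most $2(\Lambda(\alpha)+\epsilon)\tau$ plus a constant that does not depend on $n$, $r$ or $T$. The transfer described above completes the proof. \done

\smallskip
{\it Proof of Theorem 2.} For $K=\Id$ we have $\Phi=\Phi_0\otimes\Xi_0$, where $\Phi_0$ is the transverse propagator of the scalar equation $\dot z=-\sigma Lz$. So it suffices to treat $\nu=1$ and $F=0$, and then to add $\Lambda(0)$.

By (\ref{eps}) the link indicators have summable covariances in time, so the time average of $\tr L$ tends almost surely to $(n-1)\kappa$. The lower bound follows from
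\[
\|\Phi_0(t)\|\ge(\det\Phi_0(t))^{1/(n-1)}=\exp\Big(-\frac{\sigma}{n-1}\int_0^t\tr L\,dv\Big).
\]

For the upper bounds, measure time in units of $T$. Now $\beta=0$ and $\dot u=-2aD$. If $a\le a_0$, then (\ref{eclose}) gives $D\ge(1-C_1a)u$, which is the first upper bound. Taking $C_1\ge1/a_0$ makes that bound trivial for $a>a_0$.

For general $a$, Lemma 3 and Young's inequality give, for each $\delta>0$,
\be\label{eyoung}
u(t)\le D(t)+\int_0^te^{-2\zeta(t-v)}\big(\delta U(v)+C_\delta D(v)\big)\,dv .
\ee
For $0<\varepsilon\le\zeta/2$, write $[g]=\int_0^te^{\varepsilon v}g(v)\,dv$. Since $u$ is nonincreasing, $U(t)\le\zeta\int_{-\infty}^te^{-\zeta(t-v)}u(v)\,dv$. Hence $[U]\le2[u]+2u(0)/\zeta$. Integrating (\ref{eyoung}) gives $[u]\le(1+C_\delta/\zeta)[D]+(\delta/\zeta)[U]$. With $\delta=\zeta/4$ we obtain $[u]\le C_2([D]+u(0))$, where $C_2$ is independent of $t$ and $\varepsilon$. Then
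\[
e^{\varepsilon t}u(t)-u(0)=\varepsilon[u]-2a[D]\le(\varepsilon C_2-2a)[D]+\varepsilon C_2u(0).
\]
Choose $\varepsilon=\min(\zeta/2,\,2a/C_2)$. We get $u(t)\le(1+\varepsilon C_2)e^{-\varepsilon t}u(0)$, which is the second upper bound with $c(a)=\varepsilon/2$. \done

\medskip
{\bf The Moving Average Laplacian of a Large Network.} The matrix $\mathcal{C}(t)$ is dominated at its lower edge by the few agents that have been alone for a long time.

\smallskip
{\it Proof of Theorem 3.} Here constants may depend on $T$, $\omega$ and the upper bound for $\kappa$, but not on $t$ or $n$. Since $\E\tr\mathcal{C}=(n-1)\kappa$, we have $\E\lambda_{\max}\ge\kappa$.

The matrix $\mathcal{C}(t)$ is an average of past Laplacians, in which the times before $t-v$ have total weight at most $e^{-\omega v}$. Let $c_{ij}=-\mathcal{C}_{ij}\in[0,1]$ for $i\ne j$, and let $c_i=\sum_{j\ne i}c_{ij}$. By Jensen's inequality, $\E c_i^2\le\E\deg_i^2\le C$. Testing with the centered $i$th coordinate vector gives $\lambda_1\le\frac{n}{n-1}\min_ic_i$.

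Fix $x\ge3$ and condition on the path of agent 1. The $c_{1j}$ are then independent, and each link is present at a given step with probability at most $C/n$. The quantity $1-e^{-xc_{1j}}$ is at most $1$ if the link occurred during the last $(\log x)/\omega$ units of time. Otherwise it is at most $x$ times the weight of the earlier links, and the earlier times have total weight at most $1/x$. Its conditional mean is therefore at most $(C_3\log x)/n$, with $C_3$ independent of $x$. So $\E e^{-xc_1}\ge x^{-2C_3}$ for large $n$.

Let $Z=\sum_ie^{-xc_i}$. Replacing agent $j$ by an independent copy changes $Z$ by at most $1+x(c_j+c_j')$, where $c_j'$ is the new value of $c_j$. The Efron--Stein inequality \cite{BLM} gives $\mathrm{Var}\,Z\le C(x)\,n$. Hence $Z\ge nx^{-2C_3}/2$ outside an event of probability at most $C'(x)/n$. Since $Z\le n\exp(-x\min_ic_i)$, outside that event
\[
\min_ic_i\le\frac{2C_3\log x+\log2}{x}.
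\]
On the exceptional event we use $\min_ic_i\le c_1$ and Cauchy--Schwarz. Letting $n\to\infty$ and then $x\to\infty$ proves the theorem. \done

\medskip
{\bf Conclusions and Open Directions:} For agents that mix at all scales, the speed needed for synchronization depends on the oscillators, the coupling and the motion, but not on the number of agents. This holds for the deterministic circle model (\ref{egamma}) with partial-state coupling, where the earlier evidence was numerical. Agents that stay isolated for a long time are always present in a large sparse network, and they make the moving average Laplacian test fail. They carry too little of a perturbation to prevent synchronization.

Several questions remain. Our results concern linear stability, and we have not estimated the basin of the synchronous state or computed $T_0$. For partial-state coupling we have proved only an upper bound on $\lambda_\perp$. Finally, invertible deterministic motion, such as the Duffing flow also simulated in \cite{SB}, is not random in reversed time and does not satisfy (M1). A size-independent theorem for such motion would need a different argument.

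\end{document}
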